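\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fe}{\mathfrak e}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

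\begin{document}

\title[Branching under Heisenberg Levi subgroups]
{Branching of the metaplectic representation under the Heisenberg Levi subgroups of exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We restrict the metaplectic representation to the Levi factor of a Heisenberg parabolic subgroup of a real exceptional group, for example to $E_{7(7)}$ and $E_{7(-25)}$ in $Mp(28,\R)$. We determine the continuous and the discrete spectrum in the seven cases that remained open, and we find all irreducible quotients.
\end{abstract}

\maketitle

\section{Introduction}

The restriction of the metaplectic representation $\omega$ to a reductive subgroup is well understood for dual pairs, but few complete answers are known for other noncompact subgroups. A natural family of subgroups comes from Heisenberg gradings
$$
\fg=\fg_{-2}+\fg_{-1}+\fg_0+\fg_1+\fg_2,\qquad \dim\fg_2=1,
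$$
of real simple Lie algebras. The space $W=\fg_1$ is symplectic, and the centralizer $\fm$ of $\fg_2$ in $\fg_0$ generates a subgroup $M$ of the metaplectic group $Mp(W)$. The Fourier transform on the Heisenberg group turns $M$-invariant convolution operators, such as Knapp--Stein operators, into operators commuting with $\omega(M)$. The decomposition of $\omega|_M$ is therefore needed to study the corresponding induced representations in the noncompact picture; see \cite{Frahm,FWZ}.

For $\fg=\mathfrak{sl}(n,\R)$ the decomposition is given by the Mellin transform, and for $\mathfrak{so}(p,q)$ it is due to Howe \cite{Howe}. For Hermitian $\fg$ it is discrete and is given by Frahm, Weiske and Zhang \cite{FWZ}. For $\fg_{2(2)}$, where $\fm$ is the principal $\mathfrak{sl}(2,\R)$ in $\mathfrak{sp}(2,\R)$, it was found by Zhang \cite{Z21}. Seven algebras remain:
$$
\fe_{6(6)},\quad \fe_{7(7)},\quad \fe_{8(8)},\qquad
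\mathfrak f_{4(4)},\quad \fe_{6(2)},\quad \fe_{7(-5)},\quad \fe_{8(-24)}.
$$
For these $M$ has real rank at least three and is not a member of a reductive dual pair in $Sp(W)$. To our knowledge the decomposition was not known in any of them.

We treat the seven cases together. Theorem \ref{main} shows that $\omega|_M$ is multiplicity free. Its continuous part consists of two full families of unitary degenerate principal series. Its discrete part consists of one infinite sequence of representations in the first three cases and two in the last four. We give their $K$-types and the spectral measure of every $K$-type. Corollary \ref{quot} determines all irreducible quotients of the space of polynomials, unitary or not.

The method is that of \cite{Z21}. There the Casimir element acts on the vectors of a fixed $SO(2)$-weight in the Fock space by a three-term recursion, which is recognized as that of the continuous dual Hahn polynomials. Here the Fock space lives on a Jordan algebra of rank four, whose determinant replaces the invariant $z_1z_2^3$ of \cite{Z21}. Two further arguments are needed. We obtain the recursion from the commutation of the Casimir element with a single root vector. In higher rank the Casimir eigenvalue and one $K$-type no longer determine a representation, so we identify the components by a Pieri rule and an explicit map into the principal series.

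We mention the other work on which we draw. The rank four Jordan algebras attached to these groups appear in Brylinski--Kostant \cite{BK}. The functional in Lemma \ref{ident} is the cubic phase known from the Kazhdan--Savin model of minimal representations \cite{KS}. The principal series of $M$ that occur here were analysed by Sahi \cite{Sa1,Sa2} and Zhang \cite{Z95}, and the complexified pairs $(\fm,W)$ are in Knop's list of multiplicity free symplectic representations \cite{Knop}. For Casimir elements acting as Jacobi matrices on tensor products see \cite{GK,Yuan}. The induced representations of the exceptional groups themselves are studied in the compact picture in \cite{Z23}.

Section 2 collects the facts we use. In Section 3 we compute the Casimir element on the Fock space, and Section 4 contains the decomposition.

\section{Preliminaries}

\subsection{The groups $M$}\label{groups}
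Let $\fg$ be one of the seven algebras and $M$ the analytic subgroup of $Mp(W)$ with Lie algebra $\fm$. Let $\fm=\fk+\fp$ be a Cartan decomposition and $K$ the corresponding connected compact subgroup. Choose a positive complex structure on $W$ that commutes with $\fk$ and anticommutes with $\fp$, and call the resulting Hilbert space $V$. The data are as follows, with $\dim_\C V=3d+4$.
$$
\begin{array}{c|cccccc}
\text{type}&\fg&\fm&\fk&V&d&\dim\fp\\ \hline
\mathrm S&\fe_{6(6)}&\mathfrak{sl}(6,\R)&\mathfrak{su}(4)&\mathrm{Sym}_4(\C)&2&20\\
\mathrm S&\fe_{7(7)}&\mathfrak{so}(6,6)&\mathfrak{su}(4)+\mathfrak{su}(4)&\mathrm M_4(\C)&4&36\\
\mathrm S&\fe_{8(8)}&\fe_{7(7)}&\mathfrak{su}(8)&\mathrm{Skew}_8(\C)&8&70\\
\mathrm Q&\mathfrak f_{4(4)}&\mathfrak{sp}(3,\R)&\mathfrak u(3)&\mathrm{Sym}_3(\C)\oplus\C&1&12\\
\mathrm Q&\fe_{6(2)}&\mathfrak{su}(3,3)&\mathfrak s(\mathfrak u(3)+\mathfrak u(3))&\mathrm M_3(\C)\oplus\C&2&18\\
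\mathrm Q&\fe_{7(-5)}&\mathfrak{so}^*(12)&\mathfrak u(6)&\mathrm{Skew}_6(\C)\oplus\C&4&30\\
\mathrm Q&\fe_{8(-24)}&\fe_{7(-25)}&\fe_6+\R&\mathrm{Herm}_3(\mathbb O)_\C\oplus\C&8&54
\end{array}
$$
In type S the $K$-module $\fp_\C$ is irreducible. In type Q we have $\fp_\C=\fp^++\fp^-$. The centre of $K$ then has weights $3,1,-1,-3$ on $W_\C$, and each of $\fp^\pm$ links any two consecutive weight spaces nontrivially. Since $\fp$ anticommutes with the complex structure, $V$ consists of the weights $1$ and $-3$, up to a common sign.

In every case $V$ is the complexification of a Euclidean Jordan algebra of rank four, with the trace inner product. In type S it is simple with Peirce constant $d/2$. In type Q it is $J\oplus\C$, where $J$ has rank three and Peirce constant $d$. Let $\Delta$ be its determinant, of degree four. Then $K$ acts on $V$ as the identity component of the group of unitary structure transformations that fix $\Delta$.

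We give $\fm$ the invariant form $(Y,Y')=(d+4)^{-1}\tr_W(YY')$ and denote its Casimir element by $\Omega$. It is convenient to use
\begin{equation}\label{defC}
C=\tfrac23\,\Omega+(d+1)^2 .
\end{equation}

\subsection{Polynomials on $V$}
Fix a Jordan frame $c_1,\dots,c_4$, with $c_4$ spanning the summand $\C$ in type Q. Let $\Delta_1,\Delta_2,\Delta_3$ be the principal minors, and let $\Delta_2^*$ be the minor belonging to $c_3+c_4$. A \emph{signature} is an element $\m\in\Z^4_{\ge0}$ with $m_1\ge m_2\ge m_3$, and in type S also $m_3\ge m_4$. Put
$$
\Delta_\m=\Delta_1^{m_1-m_2}\Delta_2^{m_2-m_3}\Delta_3^{m_3-m_4}\Delta^{m_4},
$$
$$
\beta=\m+\rho,\qquad
\rho=\begin{cases}(\frac{3d}4,\frac d2,\frac d4,0)&\text{in type S},\\
(d,\frac d2,0,0)&\text{in type Q}.\end{cases}
$$
Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$, and write $e_{ij}=e_i+e_j$ for $i\ne j$ and $\one=(1,1,1,1)$.

We use three facts from \cite[Theorem XI.2.4, Section VII.1, Section XIV.1]{FK}, applied to the simple summands of $V$. First, the polynomials on $V$ decompose as $\cP=\bigoplus_\m\cP_\m$. The $\cP_\m$ are irreducible and pairwise inequivalent under $K\times U(1)$, with highest weight vectors $\Delta_\m$. Two of them are equivalent under $K$ exactly when their signatures differ by a multiple of $\one$. Second,
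\begin{equation}\label{cayley}
\Delta(\partial)\Delta_\m=\beta_1\beta_2\beta_3\beta_4\,\Delta_{\m-\one},\qquad
\Delta_2^*(\partial)\Delta_\m=\beta_3\beta_4\,\Delta_{\m-e_{34}} .
\end{equation}
Third, a $K\times U(1)$-invariant differential operator with polynomial coefficients acts on $\cP_\m$ by a scalar. This scalar is a polynomial in $\beta$, symmetric in $\beta_1,\beta_2,\beta_3$.

Let $\cQ=\cP_{e_{12}}$ in type S and $\cQ=\cP_{e_{12}}\oplus\cP_{e_{14}}$ in type Q. This is the span of the $2\times2$ minors of $V$.

\begin{lemma}\label{pieri}
The span of $\cQ\cdot\cP_\m$ is the sum of the spaces $\cP_{\m+e_{ij}}$ for which $\m+e_{ij}$ is a signature.
\end{lemma}

\begin{proof}
If $\cP_{\m'}$ occurs, then $\m'-\m$ is a restricted weight of $\cQ$. It is therefore an integral point of the convex hull of the $e_{ij}$, hence one of them.

For the converse, consider the spherical vectors of the $\cP_\m$ for a simple Jordan algebra. They are Jack polynomials in the eigenvalues, with positive parameter. Those of signature $(1,\dots,1,0,\dots,0)$ are the elementary symmetric functions. In the Pieri formula for multiplication by an elementary symmetric function, every vertical strip has a nonzero coefficient \cite[VI.6, VI.10]{Mac}. In type S apply this to the second elementary function. In type Q apply it on $J$ to the second one, and to the first one multiplied by the coordinate on $\C$.
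\end{proof}

\subsection{The metaplectic representation}
We realize $\omega$ on the Fock space $\cF$, the completion of $\cP$ for $\langle p,q\rangle=(p(\partial)\bar q)(0)$; see \cite[Chapter 4]{Fo}. We write $\cP^\eps$ and $\cF^\eps$, $\eps\in\Z/2\Z$, for the even and odd parts. For $k\in K$ and $Y\in\fp_\C$,
\begin{equation}\label{action}
\omega(k)f(z)={\det}_V(k)^{-1/2}f(k^{-1}z),\qquad \omega(Y)=q_Y-q_{\bar Y}^{\,*}.
\end{equation}
Here $q_Y$ is multiplication by the quadratic polynomial given by one of the two off-diagonal blocks of $Y$ on $W_\C=V+\bar V$, and $*$ denotes the adjoint. For $Y\in\fp$ one has $\|q_Y\|^2=\frac14\tr_WY^2$. The space $\cP$ is dense in the Schwartz space of smooth vectors of $Mp(W)$.

\subsection{Degenerate principal series of $M$}\label{dps}
By Freudenthal's description of $W$, there is an element $H\in\fp$ with eigenspace decompositions
$$
\fm=\bar\fn+\fl+\fn,\qquad W=W_{-3}+W_{-1}+W_1+W_3 .
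$$
The eigenvalues on $\fm$ are $-2,0,2$, and $\fl=\R H+[\fl,\fl]$. The spaces $W_{\pm3}$ are lines and $\dim W_{\pm1}=3d+3$. For $0\ne w_0\in W_{-3}$ the map $x\mapsto xw_0$ is a bijection $\fn\to W_{-1}$.

Let $P=LN$ be the corresponding parabolic subgroup and $\chi:L\to\R^\times$ the character on $W_3$. Put $W_\pm=W_{\pm1}+W_{\pm3}$. Evaluating on $H$ gives, for $l\in L$,
$$
|\det l|_{W_+}|=|\chi(l)|^{d+2},\qquad |\det \mathrm{Ad}(l)|_\fn|=|\chi(l)|^{2d+2}.
$$
The Lagrangian subspace $W_+$ is $P$-stable. In the Schr\"odinger model on $L^2(W_-)$ we therefore have, for $l\in L$ and $n\in N$,
\begin{equation}\label{schr}
\begin{aligned}
\omega(l)f(y)&=\xi(l)\,|\chi(l)|^{(d+2)/2}f(l^{-1}y),\\
\omega(n)f(y)&=e^{i\phi_n(y)}f(n^{-1}y \bmod W_+).
\end{aligned}
\end{equation}
Here $\xi$ is a character of $L$ with $\xi^4=1$, and $\phi_n$ is a real quadratic form. Using normalized induction, put
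$$
I(\eps,s)=\mathrm{Ind}_P^M\bigl(\xi\,\sgn(\chi)^\eps|\chi|^s\bigr),\qquad s\in\C .
$$
We use the same symbol for its $(\fm,K)$-module. It is unitary for $s\in i\R$. It is irreducible for all $s$ outside a countable set; see \cite[Chapter 10]{Wa}, or \cite{Sa1,Sa2,Z95} for precise results.

Since $(H,H)=6$ and $d\chi(H)=3$, the element $\Omega$ acts on $I(\eps,s)$ by $\frac32(s^2-(d+1)^2)$. Thus
\begin{equation}\label{Cs}
C=s^2\quad\text{on } I(\eps,s).
\end{equation}

\subsection{Continuous dual Hahn polynomials}

\begin{proposition}[{\cite[Section 9.3]{KLS}}]\label{hahn}
Let $a,b>0$ and $c\in\R$, with $a+c>0$ and $b+c>0$. Put
$$
A_k=(k+a+b)(k+a+c),\qquad B_k=k(k+b+c-1).
$$
The monic polynomials defined by $S_0=1$ and
$$
yS_k=S_{k+1}+(A_k+B_k-a^2)S_k+A_{k-1}B_kS_{k-1}
$$
are orthogonal for the following probability measure $\mu_{a,b,c}$. Let $Z=\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)$. On $y=x^2$, $x>0$, the measure is
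$$
\frac1{2\pi Z}\left|\frac{\Gamma(a+ix)\Gamma(b+ix)\Gamma(c+ix)}{\Gamma(2ix)}\right|^2dx .
$$
In addition, for each integer $k\ge0$ with $c+k<0$ it has the positive mass
$$
\frac{-2(c+k)\,\Gamma(a+c+k)\Gamma(a-c-k)\Gamma(b+c+k)\Gamma(b-c-k)}{Z\,k!\,\Gamma(1-2c-k)}
$$
at $y=-(c+k)^2$.
\end{proposition}

The density decays exponentially in $x$. Substitute $y=t^2-y_0$ with $y_0$ large. Then $(1+y^2)\mu_{a,b,c}$ becomes an even measure in $t$ with an exponential moment, so the polynomials in $y$ are dense in $L^2((1+y^2)\mu_{a,b,c})$. Hence they form a core for multiplication by $y$ on $L^2(\mu_{a,b,c})$.

\section{The action of $\fm$ and of its Casimir element on the Fock space}

\subsection{The action of $\fp$}

\begin{lemma}\label{rootvec}
The map $Y\mapsto q_Y$ is a $K$-isomorphism $\fp_\C\to\cQ$. There are $X\in\fp_\C$ and $\gamma\neq0$ such that
\begin{equation}\label{X}
\omega(X)\Delta_\m=\Delta_{\m+e_{12}}+\gamma\,\beta_3\beta_4\,\Delta_{\m-e_{34}} .
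\end{equation}
\end{lemma}

\begin{proof}
The map is $K$-equivariant. In type S it is nonzero, hence injective. The quadratic polynomials are $\cP_{2e_1}\oplus\cP_{e_{12}}$, and the dimensions $35,100,336$ of $\cP_{2e_1}$ differ from $\dim\fp$. So the image is $\cQ$.

In type Q the elements of $\fp^\pm$ have both off-diagonal blocks nontrivial in general, by Section \ref{groups}. So the map is nonzero, hence injective, on each of $\fp^\pm$. Up to a common sign, the centre of $K$ has weights $2,2,-2,-6$ on $\cP_{2e_1},\cP_{e_{12}},\cP_{e_{14}},\cP_{2e_4}$, and weights $\pm2$ on $\fp^\pm$. Since $\dim\fp^\pm=3d+3<\dim\cP_{2e_1}$, the image is again $\cQ$.

Choose $X$ with $q_X=\Delta_2$. It is a highest weight vector. So $q_{\bar X}$ is a lowest weight vector in $\cQ$, of weight $-e_{12}\equiv e_{34}$ modulo $\one$. It is therefore a nonzero multiple of $\Delta_2^*$. Now \eqref{X} follows from \eqref{cayley} and \eqref{action}.
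\end{proof}

\subsection{The Casimir element}
Put
\begin{equation}\label{D0}
\begin{aligned}
D_0(\beta)&=(\beta_1+\beta_2-\beta_3-\beta_4+1)^2-4(\beta_1+1)(\beta_2+1)-4\beta_3\beta_4\\
&=\sum_j\beta_j^2-2\sum_{i<j}\beta_i\beta_j-2\sum_j\beta_j-3 .
\end{aligned}
\end{equation}
The second line shows that $D_0$ is symmetric in all four variables.

\begin{proposition}\label{casimir}
After the identification of $V$ with the Jordan algebra is changed by a scalar of modulus one, we have
$$
\omega(C)\Delta_\m=-4\Delta_{\m+\one}+D_0(\beta)\Delta_\m-4\beta_1\beta_2\beta_3\beta_4\,\Delta_{\m-\one}.
$$
\end{proposition}

\begin{proof}
Let $\{Y_i\}$ be an orthonormal basis of $\fp$, put $q_i=q_{Y_i}$, and let $\Omega_K$ be the Casimir element of $\fk$. By \eqref{action},
$$
\omega(\Omega)=\sum_iq_i^2+\sum_i(q_i^*)^2+D,\qquad
D=\omega(\Omega_K)-\sum_i\bigl(2q_iq_i^*+[q_i^*,q_i]\bigr).
$$
The quartic polynomial $\sum q_i^2$ is $K$-invariant, so it equals $\kappa\Delta$ for some $\kappa\in\C$. The second sum is then $\bar\kappa\Delta(\partial)$. The operator $D$ is $K\times U(1)$-invariant. It acts on $\cP_\m$ by a polynomial $D(\beta)$ that is symmetric in $\beta_1,\beta_2,\beta_3$. Thus
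$$
\omega(\Omega)\Delta_\m=\kappa\Delta_{\m+\one}+D(\beta)\Delta_\m+\bar\kappa\,\beta_1\beta_2\beta_3\beta_4\,\Delta_{\m-\one}.
$$

This operator commutes with \eqref{X}. Comparing the coefficients of $\Delta_{\m+e_{12}}$ and of $\Delta_{\m-e_{34}}$ in the two products gives
\begin{align*}
D(\beta+e_{12})-D(\beta)&=\kappa\gamma\,(\beta_3+\beta_4+1),\\
D(\beta)-D(\beta-e_{34})&=\bar\kappa\gamma^{-1}(\beta_1+\beta_2+1).
\end{align*}
These hold for a Zariski dense set of $\beta$, hence identically. Computing the mixed second difference in both orders shows that $\kappa\gamma=\bar\kappa\gamma^{-1}$. Call this number $-4h$, so that $|\kappa|^2=16h^2$.

By \eqref{D0}, the polynomial $D_0$ satisfies the same two equations with both constants equal to $-4$. So $D-hD_0$ is invariant under translation by $e_{12}$ and $e_{34}$. By symmetry it is also invariant under $e_{13}$ and $e_{23}$. These four vectors span $\C^4$, and therefore
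$$
D=hD_0+h'
$$
for a constant $h'$. It remains to find $h$ and $h'$.

Let $Z_\zeta\in\fk_\C$ be Jordan multiplication by $\sum\zeta_jc_j$, where $\sum\zeta_j=0$. It acts on the Peirce space $V_{ij}$ by $\frac12(\zeta_i+\zeta_j)$. In both types this gives
$$
\tr_VZ_\zeta^2=\bigl(1+\tfrac d4\bigr)\sum\zeta_j^2,\qquad (Z_\zeta,Z_\zeta)=\tfrac12\sum\zeta_j^2 .
$$
The $Z_\zeta$ extend to a Cartan subalgebra of $\fk_\C$ by derivations, which are orthogonal to them. Extended by zero on these, each functional $\zeta\mapsto\zeta_j$ has square norm $\frac32$.

By Lemma \ref{pieri} the $q_i^*$ vanish on $\cP_{me_1}$. The operators $[q_i^*,q_i]$ have order one and are $O(m)$ on this space. The highest weight of $\cP_{me_1}$ is $-m\zeta_1$ plus a fixed character. Hence $D(\rho+me_1)=\frac32m^2+O(m)$, and $h=\frac32$.

Finally we evaluate $D$ on the constant function. We have
$$
\sum_i\|q_i\|^2=\tfrac14(d+4)\dim\fp .
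$$
The character $-\frac12\tr_V$ of $\fk$ is zero in type S and equals $\frac d2\zeta_4$ in type Q. Therefore
$$
D(\rho)=-30,\ -72,\ -210\quad\text{for } d=2,4,8 \text{ in type S},
$$
$$
D(\rho)=\tfrac38d^2-\tfrac32(d+1)(d+4)\quad\text{in type Q}.
$$
On the other hand $D_0(\rho)-(d+1)^2$ equals $-\frac12(3d+4)(d+2)$ in type S and $-\frac34d^2-5d-4$ in type Q. So $h'=-\frac32(d+1)^2$ in all cases.

We have found $|\kappa|=6$, and a rotation of $V$ by a scalar makes $\kappa=-6$. The claim follows from \eqref{defC}.
\end{proof}

From now on we write $C$ for $\omega(C)$.

\section{The complete decomposition of $\omega$ under $M$}

\subsection{The $K$-types}
The $K$-types of $\cF$ are the signatures modulo $\one$. Each class contains exactly one \emph{reduced} signature, that is, one with $\min_jm_j=0$. We also label a class by $\nu=(\nu_1,\nu_2,\nu_3)$, where
\begin{align*}
\nu_1&=\beta_1+\beta_2-\beta_3-\beta_4,\\
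\nu_2&=\beta_1-\beta_2+\beta_3-\beta_4,\\
\nu_3&=-\beta_1+\beta_2+\beta_3-\beta_4 .
\end{align*}
The set $\cT^\eps$ of $K$-types of $\cF^\eps$ then consists of the points
$$
\nu\in\nu^0+\eps(1,1,1)+(2\Z)^3
$$
in a chamber, with the following data:
$$
\begin{array}{lll}
\text{type S:}&\nu^0=(d,\frac d2,0),&\nu_1-\nu_2\ge\frac d2,\quad \nu_2-|\nu_3|\ge\frac d2;\\[3pt]
\text{type Q:}&\nu^0=(\frac{3d}2,\frac d2,-\frac d2),&\nu_1-\nu_2\ge d,\quad\nu_2-\nu_3\ge d .
\end{array}
$$

Adding $e_{ij}$ to $\m$ changes exactly one coordinate of $\nu$ by $\pm2$, and the six choices of $e_{ij}$ give the six such changes. We call two $K$-types \emph{adjacent} if they differ in this way. If $\m$ is reduced, the minimum of $\m+e_{ij}$ is $0$ or $1$. Hence the reduced signatures of adjacent $K$-types always differ by some $\pm e_{ij}$.

For reduced $\m$, arrange the entries of $\beta$ as $b_1\ge b_2\ge b_3\ge b_4=0$ and put
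\begin{equation}\label{abc}
a=\frac{1+b_1+b_2-b_3}2,\quad b=\frac{1+b_1-b_2+b_3}2,\quad c=\frac{1-b_1+b_2+b_3}2 .
\end{equation}

\subsection{Irreducible decomposition}
Let
$$
\Sigma=\{s\in\tfrac d2+\Z:\ s>0\}.
$$
For $s\in\Sigma$ let $\eps(s)$ be the parity of $s+1$ in type S and of $s+1-\frac d2$ in type Q. Put
\begin{align*}
\mathcal A_s&=\{\nu\in\cT^{\eps(s)}:\ \nu_2\ge s+1,\ \nu_3\le-s-1\},\\
\mathcal B_s&=\{\nu\in\cT^{\eps(s)}:\ \nu_1\le-s-1\}.
\end{align*}
The set $\mathcal B_s$ is empty in type S.

\begin{theorem}\label{main}
For each $s\in\Sigma$ the module $I(\eps(s),s)$ has an irreducible unitarizable subquotient $\pi_s$ whose set of $K$-types is $\mathcal A_s$. In type Q it has another one, $\sigma_s$, whose set of $K$-types is $\mathcal B_s$. The restriction of the metaplectic representation to $M$ is multiplicity free, and
$$
\omega|_M\cong\int_0^\infty I(0,i\lambda)\,d\lambda\ \oplus\int_0^\infty I(1,i\lambda)\,d\lambda\ \oplus\bigoplus_{s\in\Sigma}\pi_s\ \oplus\bigoplus_{s\in\Sigma}\sigma_s ,
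$$
where the last sum occurs only in type Q.

If $\m$ is reduced, every unit vector of $\cP_\m$ has spectral measure $\mu_{a,b,c}$, with $a,b,c$ as in \eqref{abc}. Here $y=\lambda^2/4$ on $I(\eps,i\lambda)$, and $y=-s^2/4$ on $\pi_s$ and $\sigma_s$.
\end{theorem}

We first diagonalize $C$. We then show that the pieces are irreducible, and finally we identify them.

\begin{lemma}\label{spec}
The operator $C$ is essentially self-adjoint on $\cP$, and its closure commutes with $M$. Let $\m$ be reduced, with label $\nu$. On the closed span of the vectors $\Delta_{\m+k\one}$, $k\ge0$, the operator $-C/4$ is unitarily equivalent to multiplication by $y$ on $L^2(\mu_{a,b,c})$, with $\Delta_\m$ corresponding to a constant. The eigenvalues of $C$ on this space are the numbers $s^2$, $s\in\Sigma$, for which $\nu\in\mathcal A_s\cup\mathcal B_s$.
\end{lemma}

\begin{proof}
We have $a,b\ge\frac12$ and
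$$
a+b=1+b_1,\qquad a+c=1+b_2,\qquad b+c=1+b_3,
$$
so Proposition \ref{hahn} applies. For the signature $\m+k\one$ the entries of $\beta$ are the numbers $b_j+k$. Their product is $A_{k-1}B_k$. By the symmetry of $D_0$ and the first line of \eqref{D0}, we also have $-\frac14D_0=A_k+B_k-a^2$. Proposition \ref{casimir} therefore gives
\begin{equation}\label{cyclic}
\Delta_{\m+k\one}=S_k(-C/4)\,\Delta_\m .
\end{equation}

For $k\ge1$ these vectors are orthogonal to $\Delta_\m$. Hence
$$
\langle f(-C/4)\Delta_\m,\Delta_\m\rangle=\|\Delta_\m\|^2\int f\,d\mu_{a,b,c}
$$
for every polynomial $f$. Since $C$ is symmetric and the polynomials form a core, we obtain the unitary equivalence. We also obtain essential self-adjointness on each $K$-isotypic subspace, and hence on $\cP$. On the Schwartz space $C$ is a symmetric extension that commutes with $M$. It has the same closure, so the closure commutes with $M$.

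The atoms of $\mu_{a,b,c}$ correspond to $C=s^2$ with $s=-2(c+k)>0$. Equivalently,
$$
\delta\in s+1+2\Z_{\ge0},\qquad\text{where } \delta=b_1+b_4-b_2-b_3 .
$$
Now $\beta_1>\beta_2>\beta_3$. So $\delta$ equals $-\nu_3$ if $\beta_4\le\beta_3$, it equals $\nu_2$ if $\beta_3\le\beta_4\le\beta_1$, and it equals $-\nu_1$ if $\beta_4\ge\beta_1$. We have
$$
\nu_2+\nu_3=2(\beta_3-\beta_4),\qquad \nu_1+\nu_2=2(\beta_1-\beta_4),\qquad \nu_1>\nu_3,
$$
so the three cases combine to
$$
\delta=\max\bigl\{\min(\nu_2,-\nu_3),\,-\nu_1\bigr\}.
$$
In type S only the first case occurs, and $\delta\equiv\eps$ modulo $2$. In type Q each of $\nu_2,-\nu_3,-\nu_1$ is congruent to $\frac d2+\eps$ modulo $2$. The condition on $\delta$ thus says that $s\in\Sigma$, $\eps=\eps(s)$ and $\nu\in\mathcal A_s\cup\mathcal B_s$.
\end{proof}

For $s\in\C$ consider the $(\fm,K)$-module
$$
E(\eps,s)=\cP^\eps/(C-s^2)\cP^\eps .
$$
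By \eqref{cyclic}, the highest weight vectors of a given $K$-type in $\cP$ form a free $\C[C]$-module with generator $\Delta_\m$, where $\m$ is reduced. So $E(\eps,s)$ contains each $K$-type of $\cT^\eps$ exactly once, as the isomorphic image of $\cP_\m$.

\begin{lemma}\label{graph}
\begin{enumerate}
\item In $E(\eps,s)$, the space $\fp_\C$ maps each $K$-type into the sum of the adjacent ones.
\item If $\m$ and $\m'=\m+e_{ij}$ are both reduced, the submodule generated by the $K$-type $\m$ contains the $K$-type $\m'$.
\item Let $E'$ be a unitarizable quotient of $E(\eps,s)$. Its irreducible summands correspond to the connected components, under adjacency, of its set of $K$-types.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{action}, Lemmas \ref{pieri} and \ref{rootvec}, and taking adjoints.

For (2), let $p\in\cP_\m$ and $Y\in\fp_\C$. Every polynomial of $K$-type $\m'$ has degree at least $\deg p+2$. So the component of $\omega(Y)p$ of this $K$-type is the projection of $q_Yp$ to $\cP_{\m'}$. By Lemmas \ref{pieri} and \ref{rootvec} this projection is nonzero for some $Y$ and $p$. Its image in $E(\eps,s)$ is then nonzero too.

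For (3), note that $E'$ is a direct sum of irreducible modules. By (2), two adjacent $K$-types of $E'$ lie in the same summand. By (1), each connected component spans a submodule.
\end{proof}

\begin{lemma}\label{ident}
Every $K$-type of $I(\eps,s)$ belongs to $\cT^\eps$ and has multiplicity one. For each such $K$-type and every $s\in\C$, the irreducible subquotients of $I(\eps,s)$ and of $E(\eps,s)$ that contain it are isomorphic.
\end{lemma}

\begin{proof}
Let $\operatorname{Re}s<-\frac{3d}2-1$. For a Schwartz function $f$ on $W_-$ put
$$
\ell(f)=\int_{\R^\times}\int_N(\omega(n)f)(tw_0)\,\sgn(t)^\eps|t|^{\frac{3d}2+2-s}\,dn\,\frac{dt}{|t|}.
$$
For $n=\exp x$ we have $n^{-1}tw_0\equiv tw_0-t\,xw_0$ modulo $W_+$, and $x\mapsto xw_0$ is a bijection onto $W_{-1}$. By \eqref{schr}, $\ell$ is therefore integration against a function on $W_-$ whose absolute value is a positive multiple of $|t|^{-\frac{3d}2-2-\operatorname{Re}s}$. So $\ell$ is a nonzero tempered distribution. It vanishes on functions whose parity is not $\eps$. Since $\cP$ is dense in the Schwartz space, $\ell$ is nonzero on $\cP^\eps$.

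The functional $\ell$ is $N$-invariant. For $l\in L$, substitute $n\mapsto lnl^{-1}$ and use $l^{-1}w_0=\chi(l)w_0$. This gives
$$
\ell(\omega(l)f)=\xi(l)\sgn(\chi(l))^\eps|\chi(l)|^{s+d+1}\ell(f),
$$
because $\frac{d+2}2+(2d+2)-(\frac{3d}2+2-s)=s+d+1$. Hence $f\mapsto\ell(\omega(\cdot)f)$ is a nonzero homomorphism $\cP^\eps\to I(\eps,s)$. By \eqref{Cs} it factors through $E(\eps,s)$. It is surjective whenever $I(\eps,s)$ is irreducible, and this holds for infinitely many $s$ in the half-plane. The $K$-types of $I(\eps,s)$ do not depend on $s$, so the first assertion follows.

Fix one of these $K$-types and let $u\in U(\fm_\C)^K$. On the free $\C[C]$-module of highest weight vectors in $\cP$, the element $u$ acts by a polynomial in $C$. So it acts on the $K$-type in $E(\eps,s)$ by a polynomial in $s$. The compact picture shows that the same is true in $I(\eps,s)$. The two polynomials agree for infinitely many $s$, hence for all $s$. An irreducible $(\fm,K)$-module is determined by the action of $U(\fm_\C)^K$ on any one of its $K$-isotypic subspaces \cite[Section 3.5]{Wa}. This proves the second assertion.
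\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{spec}, the spectral decomposition of $C$ writes $\cF^\eps$ as a direct integral of unitary representations $\cF^\eps_s$ of $M$. The parameter $s$ runs over $i\R_{>0}$ with Lebesgue measure, and over $\{s\in\Sigma:\eps(s)=\eps\}$ with counting measure.

The generators of one-parameter subgroups decompose along with the representation. The space $\cP^\eps$ is dense, stable under $\fm$, and of countable dimension. So for almost every $s$, evaluation at $s$ is an $(\fm,K)$-homomorphism from $\cP^\eps$ onto a dense space of smooth vectors in $\cF^\eps_s$. It annihilates $(C-s^2)\cP^\eps$. Hence the Harish-Chandra module of $\cF_s^\eps$ is a unitarizable quotient of $E(\eps,s)$. By Lemma \ref{spec}, its set of $K$-types is $\cT^\eps$ for almost every imaginary $s$, and $\mathcal A_s\cup\mathcal B_s$ for $s\in\Sigma$.

The sets $\cT^\eps$ and $\mathcal A_s$ are connected. Indeed, given two points, first raise $\nu_1$ in both to a common large value. Then raise $\nu_2$ to a common value, and finally move $\nu_3$. The set $\mathcal B_s$ is connected in the same way: lower $\nu_3$, then $\nu_2$, and then move $\nu_1$. No point of $\mathcal A_s$ is adjacent to a point of $\mathcal B_s$, since $\nu_1>s+1$ on the first set and $\nu_1\le-s-1$ on the second.

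For almost every imaginary $s$, Lemma \ref{graph} now shows that the Harish-Chandra module of $\cF^\eps_s$ is $E(\eps,s)$ and is irreducible. By the second assertion of Lemma \ref{ident} it is a subquotient of $I(\eps,s)$. By the first assertion it is all of $I(\eps,s)$. In particular every element of $\cT^\eps$ is a $K$-type of $I(\eps,s)$, for all $s\in\C$.

For $s\in\Sigma$, Lemma \ref{graph} shows that $\cF_s^{\eps(s)}$ has one irreducible summand with $K$-types $\mathcal A_s$, and in type Q a second one with $K$-types $\mathcal B_s$. By Lemma \ref{ident} these are subquotients of $I(\eps(s),s)$.

Any two of the components differ in the eigenvalue of $C$ or in their $K$-types, so the decomposition is multiplicity free. The statement on spectral measures follows from Lemma \ref{spec}, because $C$ commutes with $K$.
\end{proof}

The same lemmas solve the branching problem for the polynomial module. The composition factors of $I(\eps,s)$ and their $K$-types are known \cite{Sa1,Sa2,Z95}, so the following criterion is explicit.

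\begin{corollary}\label{quot}
Let $\pi$ be an irreducible $(\fm,K)$-module. Then
$$
\dim\Hom_{\fm,K}(\cP,\pi)\le1 .
$$
Equality holds if and only if $\pi$ is a subquotient of some $I(\eps,s)$ and has the following property: if a reduced signature $\m$ is a $K$-type of $\pi$, then so is every signature of the form $\m-e_{ij}$.
\end{corollary}

\begin{proof}
Let $C$ act on $\pi$ by $s^2$. Every homomorphism factors through $E(0,s)\oplus E(1,s)$, which is multiplicity free under $K$. Given two nonzero homomorphisms, some nontrivial linear combination of them misses a $K$-type of $\pi$, and therefore vanishes. This proves the inequality. The two conditions are necessary by Lemma \ref{ident} and Lemma \ref{graph}(2).

Conversely, assume they hold. By Lemma \ref{ident}, $\pi$ is a subquotient of $E(\eps,s)$. Let $E''$ be the sum of the $K$-types of $E(\eps,s)$ that do not occur in $\pi$. Suppose that $\fp_\C$ maps a $K$-type $\m'$ of $E''$ nontrivially to a $K$-type $\m$ of $\pi$, both taken reduced. By Lemma \ref{graph}(1) we have $\m'=\m\pm e_{ij}$. The minus sign is excluded by hypothesis. With the plus sign, Lemma \ref{graph}(2) shows that each of the two $K$-types generates the other. They would then lie in the same irreducible subquotient, which is a contradiction. So $E''$ is a submodule, and $E(\eps,s)/E''\cong\pi$.
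\end{proof}

\begin{remark}
In type S the $K$-types of $\pi_s$ are the signatures with
$$
m_1-m_2-m_3+m_4\in s+1+2\Z_{\ge0},
$$
and the one of lowest degree is $\cP_{(s+1)e_1}$. In type Q the representation $\sigma_s$ contains the one-dimensional $K$-type $ke_4$, where $k=s+1+\frac{3d}2$. No $K$-type in $\mathcal B_s$ has a larger value of $\nu_1+\nu_2+\nu_3$, so this one is annihilated by $\fp^+$ or by $\fp^-$. Thus $\sigma_s$ is a unitary highest or lowest weight module of scalar type. These are the analogues of the discrete components in \cite{Z21}. The family $\pi_s$ has no counterpart there.
\end{remark}

\begin{remark}
For $\fm=\fe_{7(7)}$ the vacuum vector has parameters $(a,b,c)=(\frac92,\frac52,\frac12)$ and lies in the continuous part. For $\fm=\fe_{7(-25)}$ its parameters are $(\frac{13}2,\frac52,-\frac32)$, so it also has nonzero components in $\pi_1$ and $\pi_3$. In type Q the vacuum parameters are $(\frac{2+3d}4,\frac{2+d}4,\frac{2-d}4)$ for general $d$. The formal value $d=-\frac23$ gives $\dim V=2$ and $(0,\frac13,\frac23)$, which are the parameters found in \cite{Z21} for $\fg_{2(2)}$.
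\end{remark}

Theorem \ref{main} diagonalizes every bounded operator that commutes with $\omega(M)$. A natural next step, not taken here, is to compute the multipliers of the Knapp--Stein operators of the seven groups, as was done for Hermitian groups in \cite{FWZ}.

\end{document}
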